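\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\begin{document}
\title{Optimal voting weights in the two-tier median voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A council chooses a policy from the real line, and each delegate represents the median voter of one constituency. Simulations by Maaser and Napel suggest that, with independent voters, square root weights minimize both the direct democracy deficit and the utilitarian welfare loss. We prove this in the limit of many constituencies, for symmetric log-concave preference distributions. The optimality holds against all simple games, weighted or not, and in the sense of stochastic dominance. We also determine the optimal weights when preferences are correlated within constituencies. For a fixed degree of correlation, they combine an equal base with a share proportional to population.
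\end{abstract}

\section{Introduction}

Which voting rule keeps the decisions of a council closest to the wishes of the population it represents? For binary decisions, the welfare-maximizing rule is known. Much less is known when the policy is a number, such as a tax rate. In the standard model of this case, each delegate adopts the median ideal point of her constituency, and the council selects a weighted median of these positions.

Maaser and Napel (2012) asked which weights minimize the \emph{direct democracy deficit}, the expected distance between this outcome and the median of the whole population. Maaser and Napel (2014) asked which weights maximize utilitarian welfare. Their Monte Carlo experiments point to the square root rule when ideal points are independent and identically distributed. They point to a linear rule when voters are risk-neutral and constituencies are strongly polarized. To our knowledge, these findings have not been proved, and the optimal rule under general correlation has not been identified.

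We solve both problems asymptotically in the number of constituencies. The main result gives an explicit weight vector whose error is stochastically smallest among all simple games (Theorem \ref{thm:main}). The reason is that the outcome of any other rule behaves like the optimal outcome plus independent noise. Optimality in terms of expected losses follows (Corollary \ref{cor:exp}).

With independent voters and large constituencies, the optimal weights are the square roots of the populations (Corollary \ref{cor:sqrt}). With constituency-level shocks, a fraction of the total weight should be allocated in proportion to population and the rest equally (Corollary \ref{cor:affine}). This fraction is $2/\pi$ for normal shocks and quadratic utility. For risk-neutral voters it tends to one as polarization grows, which accounts for the linear rule seen in simulations. We make no claim of exact optimality for a fixed number of constituencies.

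\head{Relation to the literature.}
For binary decisions, Felsenthal and Machover (1999) minimize the mean majority deficit and Barber\`a and Jackson (2006) maximize expected utility. Kikuchi (2022) compares arbitrary weights through a joint normal approximation of the weighted and popular vote margins, and obtains a stochastic ordering by a cosine. We use the same kind of approximation to compare weighted medians.

In the median voter model, the closest analytical result is the limit theorem of Kurz, Maaser and Napel (2017). It shows that a delegate's pivot probability is asymptotically proportional to her weight times the density of her position at the common median. That result identifies weights that equalize influence. It does not address welfare or the deficit. Our optimal weights are the sum of a term of the Barber\`a--Jackson type and a multiple of this density. Under polarization they take the ``base plus proportional'' form of the Cambridge Compromise (Grimmett, 2012).

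Two tools come from statistics. Lemma \ref{lem:lin} is a representation of medians in the manner of Bahadur (1966) and Ghosh (1971). Lemma \ref{lem:ind} is an analog for voting rules of H\'ajek's (1970) convolution theorem, and its proof adapts the change of measure behind that theorem.

\section{Model}

\noindent{\bf Random preferences.}
There are $m$ constituencies of odd sizes $n_1,\dots,n_m$. Put $n=\sum n_i$ and $p_i=n_i/n$. Voter $l$ of constituency $i$ has the ideal point
\[
\nu_{il}=\tau\theta_i+\epsilon_{il},
\]
where $\tau\ge0$ measures the strength of the constituency shock $\theta_i$.

\begin{as}\label{as:dist}
All $\theta_i$ and $\epsilon_{il}$ are independent. The $\theta_i$ have density $g$ and the $\epsilon_{il}$ have density $q$. Both densities are log-concave and symmetric about $0$.
\end{as}

Uniform, normal and logistic distributions are covered. We write $h$ for the density of $\nu_{il}$. The position of delegate $i$ is the median $\lambda_i$ of the ideal points in her constituency, and $f_i$ is the density of $\lambda_i$ at $0$.

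\head{Council decision.}
A \emph{simple game} is a nonconstant nondecreasing map $v:\{-1,1\}^m\to\{-1,1\}$. Let $Z_i(x)=1$ if $\lambda_i>x$ and $Z_i(x)=-1$ otherwise, and write $Z=Z(0)$. The outcome $x_v$ is the position of the pivotal delegate, so that
\begin{equation}\label{eq:outcome}
x_v>x\iff v(Z(x))=1.
\end{equation}
This includes weighted voting with any quota, as well as multiple-majority and multi-tier rules. For nonzero weights $w\ge0$, we write $x_w$ for the weighted median, which corresponds to $v(z)=1\iff\ip wz>0$. The Euclidean norm is denoted by $|\cdot|$.

\head{Targets.}
The outcome is compared with a target $T$. This is either a median $x_D$ of all $n$ ideal points or their mean $\bar\nu$. Put
\[
(\psi(u),D)=\begin{cases}(\sgn u,\ 2h(0))&\text{if }T=x_D,\\ (u,\ 1)&\text{if }T=\bar\nu,\end{cases}
\qquad
Y_i=\frac1{nD}\sum_{l}\psi(\nu_{il}),\qquad \gamma_i=\E[Y_iZ_i].
\]
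For the median target, $\gamma_i$ is proportional to the expected absolute vote margin in constituency $i$ on the question whether the policy should exceed $0$. Our candidate weights are
\begin{equation}\label{eq:wstar}
w^*=\gamma+\frac{1-\alpha}{2|f|^2}\,f,\qquad\text{where }\alpha=2\ip\gamma f.
\end{equation}
They satisfy $2\ip{w^*}f=1$. We write $x^*=x_{w^*}$.

\head{Many constituencies.}
We let $m\to\infty$. The densities $g$ and $q$ are fixed, while $\tau$ and the sizes may depend on $m$.

\begin{as}\label{as:size}
$\max_ip_i\to0$ and $\tau$ is bounded. Moreover, either $\tau=0$ for all $m$, or $m\max_ip_i$ is bounded.
\end{as}

Both assumptions are maintained throughout. Errors are measured on the scale $\sigma$ given by
\[
\sigma^2=\tau^2\sum p_i^2+\frac1n,
\]
which tends to $0$. The letters $c,C,C_k$ denote positive constants independent of $m$ and $i$, and $\asymp$ means equality up to such constants.

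Rescaling the weights does not change the outcome, so we normalize them by $2\ip wf=1$. A sequence of normalized weight vectors is \emph{regular} if $0\le w_i\le C\sigma^2f_i$.

\section{Asymptotic optimality theorem}

Let $N$ be a standard normal variable, and define
\[
V^*=\frac{(1-\alpha)^2}{4|f|^2}+\sum_i\left(\E Y_i^2-\gamma_i^2\right),\qquad V(w)=V^*+|w-w^*|^2.
\]

\begin{theorem}\label{thm:main}
The following statements hold for either target.
\begin{itemize}
\item[(i)] The weights $w^*$ are regular. For all regular weights $w$ and all $r>0$,
\[
\PP\{|x_w-T|>r\sigma\}-\PP\{\sqrt{V(w)}\,|N|>r\sigma\}\to0.
\]
\item[(ii)] For every sequence of simple games $v$ and all $r>0$,
\[
\liminf\Big(\PP\{|x_v-T|>r\sigma\}-\PP\{|x^*-T|>r\sigma\}\Big)\ge0.
\]
The difference tends to $0$ for every $r>0$ if and only if $(x_v-x^*)/\sigma\to0$ in probability.
\end{itemize}
\end{theorem}

The proof rests on three lemmas. We use the following standard facts (Karlin, 1968; Bagnoli and Bergstrom, 2005). Log-concavity is preserved by convolution. A variable with a log-concave density has log-concave distribution and survival functions, and a nonincreasing mean residual life. If it is added to an independent variable $M$, the conditional law of $M$ given the sum is stochastically increasing in the sum.

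In particular, let $\xi$ have a symmetric log-concave density with value $d$ at $0$. Then
\begin{equation}\label{eq:lc}
1-e^{-2dx}\le\PP\{|\xi|\le x\}\le2dx\qquad(x\ge0).
\end{equation}
Hence $\xi$ has all moments, $\operatorname{Var}\xi\asymp d^{-2}$, and $\E|\xi|\le1/(2d)$. Applied to $\nu_{il}$, this gives $h(0)\asymp1$.

We also use the Marcinkiewicz--Zygmund inequality: for independent centered variables and $k\ge2$,
\begin{equation}\label{eq:mz}
\Big\|\sum\xi_j\Big\|_k\le C_k\Big(\sum\|\xi_j\|_k^2\Big)^{1/2}.
\end{equation}
Finally, put $\eta_i=\sigma f_i$ and
\[
\beta(j)=j\binom{j-1}{(j-1)/2}2^{1-j}\qquad(j\text{ odd}).
\]
This is the expected absolute value of a sum of $j$ fair signs, and $\beta(j)\sim\sqrt{2j/\pi}$.

\begin{lem}\label{lem:size}
We have $\max_i\eta_i\to0$, $|\eta|\asymp1$ and $\|Y_i\|_k\le C_k\sigma\eta_i$ for all $k\geq2$. Moreover $0\le\alpha\le1$, and $w^*$ is regular.
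\end{lem}

\begin{proof}
Write $\lambda_i=\tau\theta_i+M_i$, where $M_i$ is the median of the $\epsilon_{il}$. Let $Q$ be the distribution function of $q$. The density of $M_i$ is proportional to $q\,[Q(1-Q)]^{(n_i-1)/2}$. It is symmetric and log-concave, and equals $q(0)\beta(n_i)$ at $0$. So $\lambda_i$ is symmetric and log-concave, and \eqref{eq:lc} gives
\[
f_i\asymp1/s_i,\qquad\text{where } s_i^2=\tau^2+1/n_i.
\]
Now
\[
\frac{\sigma^2}{s_i^2}\le\mathbf 1_{\{\tau>0\}}\sum_jp_j^2+p_i.
\]
By Assumption \ref{as:size}, the right side tends to $0$ uniformly in $i$, and its sum over $i$ is bounded. Since $\sigma^2=\sum p_i^2s_i^2$, the Cauchy--Schwarz inequality gives $\sigma^2\sum s_i^{-2}\ge1$. This proves the claims about $\eta$.

The function $\Psi(u)=\E\psi(u+\epsilon_{il})$ is odd and Lipschitz. Conditioning on $\theta_i$ and using \eqref{eq:mz}, we get $\|Y_i\|_k\le C_kp_is_i$. Assumption \ref{as:size} implies $p_is_i^2=p_i\tau^2+1/n\le C\sigma^2$, because $\sum p_j^2\ge1/m$. Hence $\|Y_i\|_k\le C_k\sigma^2f_i=C_k\sigma\eta_i$.

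The centered variables $Y_i$ and $Z_i$ are nondecreasing functions of independent variables, so $\gamma_i\ge0$ by Harris's inequality. To obtain $\alpha\le1$, we show that
\begin{equation}\label{eq:hazard}
2f_i\gamma_i\le p_i.
\end{equation}

\emph{Mean target.} Let $\bar\epsilon_i$ be the average of the $\epsilon_{il}$, and let $e(y)=\E[\epsilon_{il}-y\mid\epsilon_{il}>y]$. Then
\[
\E[\bar\epsilon_i-M_i\mid M_i=y]=\frac{n_i-1}{2n_i}\big(e(y)-e(-y)\big).
\]
This has weakly the sign of $-y$, whereas $\E[Z_i\mid M_i=y]$ has weakly the sign of $y$. Given $M_i$, the variables $Z_i$ and $\bar\epsilon_i$ are independent. Therefore
\[
\gamma_i=p_i\E\big[(\lambda_i+\bar\epsilon_i-M_i)Z_i\big]\le p_i\E|\lambda_i|\le\frac{p_i}{2f_i}.
\]

\emph{Median target.} Let $\nu_{(k)}$ be the $k$th smallest ideal point in constituency $i$, with density $h_k$. Then $\sum_kh_k=n_ih$. Put $k_0=(n_i+1)/2$ and take $k\le k_0$. Since $\nu_{(k)}\le\lambda_i$,
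\[
\E[Z_i\sgn\nu_{(k)}]=2\PP\{\nu_{(k)}>0\}.
\]
The density of the $k$th smallest $\epsilon_{il}$, divided by that of $M_i$, is a multiple $\chi$ of $((1-Q)/Q)^{k_0-k}$. This is nonincreasing. Hence $h_k(x)/h_{k_0}(x)=\E[\chi(M_i)\mid\lambda_i=x]$ is nonincreasing in $x$, and so $\PP\{\nu_{(k)}>0\}\le h_k(0)/(2f_i)$.

Thus $f_i\E[Z_i\sgn\nu_{(k)}]\le h_k(0)$. By symmetry the same holds for $k>k_0$. Summing over $k$ and dividing by $nh(0)$ gives \eqref{eq:hazard}.

Both terms of $w^*$ in \eqref{eq:wstar} are therefore nonnegative. They are at most $C\sigma^2f_i$, since $\gamma_i\le\|Y_i\|_2$ and $|f|^{-2}\asymp\sigma^2$.
\end{proof}

For fixed $t\in\mathbf R$, put $\delta_i=-\E Z_i(t\sigma)$. By \eqref{eq:lc} and Lemma \ref{lem:size},
\begin{equation}\label{eq:delta}
\delta_i=2t\eta_i(1+o(1))\quad\text{uniformly in }i,\qquad \PP\{Z_i(t\sigma)\ne Z_i\}=|\delta_i|/2.
\end{equation}
Let $S(x)=n^{-1}\sum_{i,l}\sgn(\nu_{il}-x)$ be the popular vote margin for a policy above $x$.

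\begin{lem}\label{lem:lin}
For fixed $t$ and any vectors $u$ with $|u|\le C\sigma$,
\begin{equation}\label{eq:shift}
\ip u{Z(t\sigma)}=\ip uZ-2t\sigma\ip uf+o_P(\sigma).
\end{equation}
For regular weights, $x_w=\ip wZ+o_P(\sigma)$. For either target, $T=\sum Y_i+o_P(\sigma)$. Finally, uniformly for $t$ in bounded sets,
\begin{equation}\label{eq:S}
S(t\sigma)=2h(0)(x_D-t\sigma)+o_P(\sigma).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:delta}, the variable $\ip u{Z(t\sigma)-Z}$ has mean $-2t\sigma\ip uf+o(|u||\eta|)$. Its variance is at most $2\sum u_i^2|\delta_i|=o(\sigma^2)$. This proves \eqref{eq:shift}.

Regular weights satisfy $|w|\le C\sigma$. So \eqref{eq:outcome} and \eqref{eq:shift} show that $x_w>t\sigma$ exactly when $\ip wZ-t\sigma+o_P(\sigma)>0$. The sequence $\ip wZ/\sigma$ is tight. Applying this equivalence on an arbitrarily fine finite grid of values of $t$ gives $x_w=\ip wZ+o_P(\sigma)$.

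For the mean target, $T=\sum Y_i$ exactly. For the median target, $S(0)=2h(0)\sum Y_i$, and \eqref{eq:lc} gives $\E S(t\sigma)=-2h(0)t\sigma+o(\sigma)$. Given $\theta_i$, the ideal points in constituency $i$ are independent, and each lies between $0$ and $t\sigma$ with probability at most $q(0)|t|\sigma$. Hence
\[
\operatorname{Var}\big(S(t\sigma)-S(0)\big)\le4q(0)^2t^2\sigma^2\sum p_i^2+\frac{4q(0)|t|\sigma}n=o(\sigma^2),
\]
where we used $1/n\le\sigma^2$. Thus $S(t\sigma)=2h(0)(\sum Y_i-t\sigma)+o_P(\sigma)$. This is locally uniform in $t$ because $S$ is monotone. Since $S$ changes sign at $x_D$ and $\sum Y_i/\sigma$ is tight, the remaining claims follow.
\end{proof}

The next lemma treats arbitrary simple games. Their outcomes need not be approximately linear in $Z$, and need not be of order $\sigma$.

\begin{lem}\label{lem:ind}
For any sequence of simple games, every subsequence has a further subsequence along which
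\[
\Big(\frac{x_v-x^*}\sigma,\ \frac{x^*-T}\sigma\Big)\to(\Xi,H)\quad\text{in law on }[-\infty,\infty]\times\mathbf R.
\]
Here $H$ is centered normal, possibly degenerate, and independent of $\Xi$.
\end{lem}

\begin{proof}
Put $a=f/(2|f|^2)$ and $b=w^*-a$. Then $2\ip af=1$, $\ip bf=0$ and $|a|,|b|\le C\sigma$. Let $R_i=Y_i-\gamma_iZ_i$, so that $\E R_i=\E[R_iZ_i]=0$. Define
\[
A_m=\frac{\ip aZ}\sigma,\qquad B_m=\frac{\ip bZ}\sigma,\qquad R^{(m)}=\frac{\sum R_i}\sigma,\qquad J_m=\mathbf 1_{\{v(Z)=1\}}.
\]
By Lemma \ref{lem:lin} and \eqref{eq:wstar},
\begin{equation}\label{eq:dec}
\frac{x^*}\sigma=A_m+B_m+o_P(1),\qquad\frac{x^*-T}\sigma=(1-\alpha)A_m-R^{(m)}+o_P(1).
\end{equation}

The three sums are uncorrelated. Their $i$th terms have $L^4$ norm at most $C\eta_i$, and $\sum\eta_i^4\to0$. Pass to a subsequence along which $\alpha$ and the three variances converge, and
\[
(x_v/\sigma,J_m,A_m,B_m,R^{(m)})\to(X,J,A,B,R)
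\]
in law, with $X\in[-\infty,\infty]$. By Lyapunov's theorem, $A,B,R$ are independent and centered normal. Write $\kappa=\operatorname{Var}A=\lim1/(4|\eta|^2)>0$ and $\rho^2=\operatorname{Var}R$.

In view of \eqref{eq:dec}, it suffices to prove that $(X-A,B)$ is independent of $(A,R)$. Fix $t\in\mathbf R$ with $\PP\{X=t\}=0$, and write $Z'=Z(t\sigma)$.

\medskip\noindent\emph{Step 1: the residual is asymptotically independent of all votes $Z'$.}
By \eqref{eq:delta} and the Cauchy--Schwarz inequality,
\[
\operatorname{Cov}(R_i,Z'_i)^2=\big(\E[R_i(Z_i'-Z_i)]\big)^2\le2|\delta_i|\,\E R_i^2.
\]
The variable $Z_i'$ takes two values and has variance $1-\delta_i^2$. Hence
\[
\sum_i\E\big[\E[R_i\mid Z_i']^2\big]\le\sum_i\frac{2|\delta_i|}{1-\delta_i^2}\,\E R_i^2=o(\sigma^2).
\]
Let $\tilde R_i$ be a conditionally independent copy of $R_i$ given $Z_i'$, constructed independently for each $i$. The left side above equals $\sum\E[R_i\tilde R_i]$. So $\sum(R_i-\tilde R_i)/\sigma$ converges in law to $N(0,2\rho^2)$. For every real $s$, it follows that
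\[
\E\Big|\E\big[e^{\mathrm isR^{(m)}}\mid Z'\big]\Big|^2\to e^{-s^2\rho^2}.
\]
The mean of this conditional expectation tends to $e^{-s^2\rho^2/2}$, so its variance tends to $0$. Thus
\begin{equation}\label{eq:cf}
\E\big[e^{\mathrm isR^{(m)}}\mid Z'\big]\to e^{-s^2\rho^2/2}\quad\text{in }L^2.
\end{equation}

\noindent\emph{Step 2: moving the threshold is a change of measure.}
The vector $Z$ is uniform on $\{-1,1\}^m$. The law of $Z'$ has density $L(z)=\prod(1-\delta_iz_i)$ with respect to that of $Z$. The second moments $\E L(Z)^2=\prod(1+\delta_i^2)$ are bounded. By \eqref{eq:delta},
\[
\log L(Z)=-\sum\delta_iZ_i-\frac12\sum\delta_i^2+o(1)=-\frac{tA_m}\kappa-\frac{t^2}{2\kappa}+o_P(1).
\]
Let $\Gamma$ be bounded and continuous on $\mathbf R^2$. By \eqref{eq:outcome} and \eqref{eq:cf},
\[
\E\Big[\mathbf 1_{\{x_v>t\sigma\}}\Gamma\Big(\frac{\ip a{Z'}}\sigma,\frac{\ip b{Z'}}\sigma\Big)e^{\mathrm isR^{(m)}}\Big]
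=e^{-s^2\rho^2/2}\,\E\big[J_m\Gamma(A_m,B_m)L(Z)\big]+o(1).
\]
By \eqref{eq:shift}, the arguments of $\Gamma$ on the left are $A_m-t+o_P(1)$ and $B_m+o_P(1)$. Choose a Borel function $\omega$ with $\omega(A,B)=\E[J\mid A,B]$; it does not depend on $t$. Taking limits, with uniform integrability on the right, we obtain
\begin{align*}
\E\big[\mathbf 1_{\{X>t\}}\Gamma(A-t,B)e^{\mathrm isR}\big]
&=e^{-s^2\rho^2/2}\,\E\big[\omega(A,B)\Gamma(A,B)e^{-tA/\kappa-t^2/(2\kappa)}\big]\\
&=\E\big[\omega(A-t,B)\Gamma(A-t,B)e^{\mathrm isR}\big].
\end{align*}
The last equality is the shift formula for the normal variable $A$. Since $\Gamma$ and $s$ are arbitrary,
\begin{equation}\label{eq:cond}
\PP\{X>t\mid A,B,R\}=\omega(A-t,B)\quad\text{almost surely}.
\end{equation}

\noindent\emph{Step 3: conclusion.}
Equation \eqref{eq:cond} holds for all but countably many $t$. Take a regular conditional law of $X$ given $(A,B,R)$. By Fubini's theorem, almost surely \eqref{eq:cond} holds for Lebesgue almost every $t$. Substituting $t=A+y$, we find that almost surely
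\[
\PP\{X-A>y\mid A,B,R\}=\omega(-y,B)\quad\text{for almost every }y.
\]
A survival function is right-continuous, so it is determined by its values almost everywhere. The conditional law of $X-A$ therefore depends only on $B$. As $B$ is independent of $(A,R)$, so is the pair $(X-A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The regularity of $w^*$ is part of Lemma \ref{lem:size}. By Lemma \ref{lem:lin},
\[
x_w-T=\sum\big((w_i-\gamma_i)Z_i-R_i\big)+o_P(\sigma).
\]
The summands are independent and centered, with $L^4$ norms at most $C\sigma\eta_i$. Their total variance is $|w-\gamma|^2+\sum\E R_i^2$. This equals $V(w)$, because $w^*-\gamma$ is parallel to $f$ and $w-w^*$ is orthogonal to $f$. Apply Lyapunov's theorem along subsequences on which $V(w)/\sigma^2$ converges.

(ii) Along a subsequence given by Lemma \ref{lem:ind},
\[
\liminf\PP\{|x_v-T|>r\sigma\}\ge\PP\{|\Xi+H|>r\}\ge\PP\{|H|>r\}=\lim\PP\{|x^*-T|>r\sigma\}.
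\]
The middle inequality holds conditionally on $\Xi$, since a centered normal law gives most mass to a centered interval among intervals of equal length. If $\PP\{\Xi\ne0\}>0$, that inequality is strict for some $r>0$. If instead $(x_v-x^*)/\sigma\to0$ in probability, the two errors have the same subsequential limit laws.
\end{proof}

\section{Expected deficit and welfare}

We now turn to the criteria studied by Maaser and Napel. The first is the direct democracy deficit
\[
\Delta(v)=\E|x_v-x_D|.
\]
The other two are utilitarian. If voters have absolute or quadratic losses, the loss per head from policy $x$, relative to the first best, is respectively
\[
\Lambda_1(x)=\frac1n\sum_{i,l}\big(|\nu_{il}-x|-|\nu_{il}-x_D|\big),\qquad\Lambda_2(x)=(x-\bar\nu)^2.
\]
Put $U_j(v)=\E\Lambda_j(x_v)$. We use the median target for $\Delta$ and $U_1$, and the mean target for $U_2$.

\begin{cor}\label{cor:exp}
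For regular weights $w$,
\[
\Delta(w)=\sqrt{2V(w)/\pi}+o(\sigma),\quad U_1(w)=h(0)V(w)+o(\sigma^2),\quad U_2(w)=V(w)+o(\sigma^2).
\]
For every sequence of simple games,
\[
\Delta(v)\ge\sqrt{2V^*/\pi}-o(\sigma),\quad U_1(v)\ge h(0)V^*-o(\sigma^2),\quad U_2(v)\ge V^*-o(\sigma^2).
\]
\end{cor}

\begin{proof}
We first show that all moments of $x_w/\sigma$, $\bar\nu/\sigma$ and $x_D/\sigma$ are bounded.

Fix $x>0$ and put $y_i=xw_i/(C\sigma^2)$, where $C$ is the constant in the definition of regularity. Then $0\le y_i\le f_ix$. By \eqref{eq:lc}, $\PP\{\lambda_i>x\}\le1/(1+e^{2f_ix})$, so
\[
\E e^{y_iZ_i(x)}\le\frac{\cosh(f_ix-y_i)}{\cosh(f_ix)}\le\frac1{\cosh y_i}.
\]
Convexity of $u\mapsto\cosh\sqrt u$ gives $\prod\cosh y_i\ge\cosh|y|$. Also $|w|\ge1/(2|f|)\ge c\sigma$. Markov's inequality and symmetry now yield
\[
\PP\{|x_w|>x\}\le2\,\PP\{\ip w{Z(x)}\ge0\}\le\frac2{\cosh(cx/\sigma)}.
\]

For $\bar\nu$, use \eqref{eq:mz} and Lemma \ref{lem:size}.

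For $x_D$, the conditioning argument in Lemma \ref{lem:size} gives
\begin{equation}\label{eq:Smom}
\|S(x)-\E S(x)\|_k\le C_k\sigma\quad\text{for all }x.
\end{equation}
For $x>0$ we have $\E S(x)\le-c\min(x,1)$, and $x_D>x$ implies $S(x)\ge0$. Thus $\PP\{x_D>x\}\le C_k(\sigma/\min(x,1))^k$. Markov's inequality also gives $\PP\{x_D>x\}\le2\PP\{\nu_{il}>x\}\le e^{-cx}$. Use the first bound for $x\le1$ and the geometric mean of the two for $x>1$. The lower tail is treated in the same way. Since $k$ is arbitrary, all moments of $x_D/\sigma$ are bounded.

The formulas for $\Delta(w)$ and $U_2(w)$ now follow from Theorem \ref{thm:main}(i) and uniform integrability. For the corresponding lower bounds, integrate the inequality of Theorem \ref{thm:main}(ii) against $dr$ or $2r\,dr$ over $(0,K)$. Then apply Fatou's lemma and let $K\to\infty$.

It remains to treat $U_1$. We have $\Lambda_1(x)=-\int_{x_D}^xS(y)\,dy$. By \eqref{eq:S}, for each $K$,
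\begin{equation}\label{eq:quad}
\Lambda_1(x)=h(0)(x-x_D)^2+o_P(\sigma^2)\quad\text{uniformly on }|x-x_D|\le K\sigma.
\end{equation}
The function $\Lambda_1$ is nonnegative and convex, and vanishes at $x_D$. Therefore
\[
U_1(v)\ge h(0)\,\E\big[\min(|x_v-x_D|,K\sigma)^2\big]-o(\sigma^2),
\]
and the lower bound follows as before.

For regular weights, use $\Lambda_1(x_w)\le|x_w-x_D|\,|S(x_w)|$. By \eqref{eq:lc} and \eqref{eq:Smom}, $\|S(\pm t\sigma)\|_k\le C_k(1+t)\sigma$ for $t\ge0$. Taking $t=\sqrt u$ and using the monotonicity of $S$, we get for $u\ge1$
\[
\PP\{|S(x_w)|>u\sigma\}\le\PP\{|x_w|>\sqrt u\,\sigma\}+C_ku^{-k/2}.
\]
So all moments of $\Lambda_1(x_w)/\sigma^2$ are bounded. The formula for $U_1(w)$ follows from \eqref{eq:quad}.
\end{proof}

We call regular weights \emph{asymptotically optimal} if $|w-w^*|=o(\sigma)$. Such weights attain the bounds in Theorem \ref{thm:main}(ii) and Corollary \ref{cor:exp}.

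\section{Explicit weights}

\subsection{Independent voters}

\begin{cor}\label{cor:sqrt}
Suppose that $\tau=0$.
\begin{itemize}
\item[(i)] For both targets, $w_i^*$ is proportional to $\beta(n_i)$.
\item[(ii)] If $\min_in_i\to\infty$, the weights $w_i\propto\sqrt{n_i}$ minimize each of $\Delta$, $U_1$ and $U_2$ among all simple games, up to a factor $1+o(1)$.
\item[(iii)] Under the same condition, let $w$ be regular, and let $c(w)$ be the cosine of the angle between $w$ and $(\sqrt{n_i})_i$. Then
\[
\Delta(w)\sim\frac1{2q(0)\sqrt n}\sqrt{\frac1{c(w)^2}-\frac2\pi}.
\]
\end{itemize}
\end{cor}

\begin{proof}
Here $\sigma^2=1/n$ and $f_i=q(0)\beta(n_i)$. The variable $Z_i$ is the majority of the signs of the $\epsilon_{il}$, and these signs are independent of the absolute values. Hence
\[
\gamma_i=\frac{\beta(n_i)\,\E|\psi(\epsilon_{11})|}{nD}.
\]
So $\gamma$ is parallel to $f$, which proves (i) and gives $w^*=f/(2|f|^2)$ and $\gamma=\alpha w^*$.

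For normalized weights at angle $\varphi$ to $f$, we have $|w-w^*|=|w^*|\tan\varphi$. Square root weights are regular because $f_i\asymp\sqrt{n_i}$. Their angle to $f$ tends to $0$ if $\min n_i\to\infty$, so they are asymptotically optimal. In that case $\sum\beta(n_i)^2\sim2n/\pi$, and
\[
V^*\ge\sum(\E Y_i^2-\gamma_i^2)\ge\Big(1-\frac2\pi-o(1)\Big)\frac{\E\psi(\epsilon_{11})^2}{nD^2}\asymp\sigma^2.
\]
Corollary \ref{cor:exp} gives (ii).

For the median target,
\[
\alpha\to\frac2\pi,\qquad |w^*|^2\sim\frac{\pi}{8q(0)^2n},\qquad\sum\E Y_i^2=\frac1{4q(0)^2n}.
\]
For regular weights, $\cos\varphi$ is bounded away from $0$ and equals $c(w)+o(1)$. Thus
\[
V(w)=|w|^2-2\alpha|w^*|^2+\sum\E Y_i^2\sim\frac1{4q(0)^2n}\Big(\frac\pi{2c(w)^2}-1\Big),
\]
and (iii) follows.
\end{proof}

For example, let ideal points be uniform on an interval of length one. With many large constituencies, the smallest deficit that any simple game can achieve is about $0.301/\sqrt n$.

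\subsection{Polarized constituencies}

Recall that $\Psi(u)=\E\psi(u+\epsilon_{11})$.

\begin{cor}\label{cor:affine}
Suppose that $\tau>0$ is fixed and $\min_in_i\to\infty$. Put
\[
\alpha_\infty=\frac{2g(0)\,\E|\Psi(\tau\theta_1)|}{\tau D}.
\]
Then $\alpha_\infty\in(0,1]$, and the weights
\[
w_i\propto\alpha_\infty\,p_i+(1-\alpha_\infty)\,\frac1m
\]
are asymptotically optimal. For weights proportional to population,
\[
V(w)-V^*=\frac{\tau^2(1-\alpha_\infty)^2}{4g(0)^2}\sum_i\Big(p_i-\frac1m\Big)^2+o(\sigma^2).
\]
\end{cor}

\begin{proof}
Here $\sigma^2\asymp1/m$. As $n_i\to\infty$, we have $M_i\to0$ in probability, so $f_i=\E g(M_i/\tau)/\tau\to g(0)/\tau$. Also $Z_i-\sgn\theta_i$ and $Y_i/p_i-\Psi(\tau\theta_i)/D$ tend to $0$ in $L^2$. Hence $\gamma_i/p_i\to\E|\Psi(\tau\theta_1)|/D$.

These limits are uniform in $i$. Thus $\alpha\to\alpha_\infty$, which is at most $1$ by Lemma \ref{lem:size}, and
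\[
w_i^*=\frac\tau{2g(0)}\Big(\alpha_\infty p_i+\frac{1-\alpha_\infty}m\Big)+o\Big(\frac1m\Big)
\]
uniformly in $i$. Both the affine and the proportional weights are regular, since $p_i\le C/m$. The two claims follow from $V(w)=V^*+|w-w^*|^2$.
\end{proof}

\noindent{\bf Examples.}
For quadratic losses, $\alpha_\infty=2g(0)\E|\theta_1|$, whatever the value of $\tau$. This equals $2/\pi$ for normal shocks and $1/2$ for uniform shocks. In these cases proportional weights are strictly suboptimal however strong the polarization, provided that $m\sum(p_i-1/m)^2$ stays away from $0$.

For the deficit and for absolute losses, suppose that $\theta_i$ and $\epsilon_{il}$ are standard normal. Let $\varrho=\tau/\sqrt{1+\tau^2}$ be the correlation between $\nu_{il}$ and $\theta_i$. Sheppard's formula gives $\E|\Psi(\tau\theta_1)|=(2/\pi)\arcsin\varrho$, so
\[
\alpha_\infty=\frac2\pi\cdot\frac{\arcsin\varrho}\varrho.
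\]
This increases from $2/\pi$ to $1$ as $\tau$ grows.

The limit $1$ holds for the median target under any $g$ and $q$. Indeed, $\E|\Psi(\tau\theta_1)|\to1$ and $\tau h(0)\to g(0)$ as $\tau\to\infty$. For risk-neutral voters, the linear rule is thus the limit of the optimal rules under extreme polarization.

\subsection{Weak polarization}

The transition between the two preceding cases takes place when $\tau^2$ is of order $1/n_i$.

\begin{cor}
Suppose that $\theta_i$ is standard normal, $\tau\to0$ and $\min_in_i\to\infty$. Put $d_i^2=\tau^2+1/(4q(0)^2n_i)$. For the median target, the weights
\[
w_i\propto d_i\left[\frac2\pi\,p_i+\Big(1-\frac2\pi\Big)\frac{d_i^{-2}}{\sum_jd_j^{-2}}\right]
\]
are asymptotically optimal.
\end{cor}

\begin{proof}
Consider any sequence of indices $i=i(m)$. By the central limit theorem for the sample median, $\lambda_i/d_i\to N(0,1)$ in law. Apply \eqref{eq:lc} to $\lambda_i/d_i$, let $m\to\infty$, and then let $x\downarrow0$. This gives $f_id_i\to1/\sqrt{2\pi}$.

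Given $\theta_i$, the average of the signs of the $\nu_{il}$ has mean $\Psi(\tau\theta_i)\sim2q(0)\tau\theta_i$ and variance asymptotic to $1/n_i$. Since $h(0)\to q(0)$, the conditional central limit theorem gives $Y_i/(p_id_i)\to N(0,1)$ in law. The second moments are bounded, and $\gamma_i=\E|Y_i|$. So $\gamma_i\sim\sqrt{2/\pi}\,p_id_i$.

As the indices were arbitrary, these estimates are uniform in $i$. Hence $\alpha\to2/\pi$. Substituting in \eqref{eq:wstar} shows that the stated weights, once normalized, equal $w_i^*(1+o(1))$ uniformly in $i$.
\end{proof}

When $n_i\tau^2$ is uniformly small, this formula reduces to the square root rule. When $n_i\tau^2$ is uniformly large, it allocates a fraction $2/\pi$ of the weight in proportion to population and the rest equally.

\end{document}
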